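\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{note}[proposition]{Note}
\numberwithin{equation}{section}

\newcommand{\zz}[1]{\mathbb #1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}

\title[Green's Function Beyond the Spectral Radius]{Random Walk on a
Surface Group: Decay of the Green's Function Beyond the Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60B15, secondary 31C20, 47A10, 20F67}
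\keywords{surface group, random walk, Green's function, Ancona inequality,
tempered representation}

\begin{document}

\begin{abstract}
The Green's function $G_r$ of a symmetric, finitely supported random walk on
a surface group is known to decay exponentially in distance for $|r|\le R$,
the inverse spectral radius. It is shown that the decay persists for the
analytic continuation of $G_r$ to the whole slit plane, uniformly up to the
slit, away from finitely many points. For nearest neighbor walks, in every
genus $g\ge2$, there are no exceptional points; for other walks they can
occur. At every other point of the slit the Green's function has boundary
values and a convergent expansion in fractional powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Green's function and its analytic continuation}
Let $\Gamma=\Gamma_g$ be the surface group of genus $g\ge2$, with generating
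set $A=\{a_i^{\pm1},b_i^{\pm1}\}_{1\le i\le g}$, relator
$\mathbf r=\prod_i[a_i,b_i]$ and word metric $d$. Throughout, $\mu$ is a
symmetric probability distribution whose support is finite and generates
$\Gamma$. The random walk with step distribution $\mu$ has transition kernel
$P(x,y)=\mu(x^{-1}y)$ and \emph{Green's function}
\[
 G_r(x,y)=\sum_{n\ge0}r^nP^n(x,y).
\]
The radius of convergence is $R=1/\|P\|$, and $R>1$ by Kesten's theorem
\cite{kesten}. Because $P$ is self-adjoint on $\ell^2(\Gamma)$, the Green's
function continues analytically to the slit plane
\[
 \Omega=\zz C\setminus\bigl((-\infty,-R]\cup[R,\infty)\bigr),
\]
by the formula $G_r=zU_z$, where $z=1/r$ and $U_z=(z-P)^{-1}$.

Lalley \cite{lalley} proved, for simple random walk in large genus, that
$G_R(x,y)$ decays exponentially in $d(x,y)$ and that the inequalities of
Ancona \cite{ancona} hold uniformly up to $r=R$. Gou\"ezel and Lalley
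\cite{gl} obtained the same conclusions for all $g$ and $\mu$. Gou\"ezel
\cite{gouezel} extended them to symmetric walks on nonelementary hyperbolic
groups and to nonsymmetric walks on surface groups. Since
$|G_r|\le G_{|r|}$, these theorems control the closed disk $|r|\le R$. Their
proofs depend on the positivity of path weights, and the disk touches the
slit only at $\pm R$.

The rest of the slit corresponds to the interior of the spectrum of $P$. On
free groups it can be studied because the Green's function is algebraic (see
\cite{woess}). For hyperbolic tilings even the regularity of the spectral
measure is a difficult matter; see the discussion in \cite{klw}, the
logarithmic estimates of Bordenave \cite{bordenave}, Nachmias' theorem on the
absence of eigenfunctions \cite{nachmias}, and the work of Becker and Oltman
\cite{bo} on the hyperbolic square lattice. The subject of this paper is the
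pointwise decay of the Green's function along the entire slit.

\subsection{Exponential decay}
Our main results are the following.

\begin{theorem}\label{thm:main}
For every genus $g\ge2$ and every step distribution $\mu$ as above there is a
finite set $\EE\subset[-1/R,1/R]$ with the following property. For each
$\varepsilon>0$ there are constants $C<\infty$ and $\varrho<1$ such that
\begin{equation}\label{eq:decay}
 |G_r(x,y)|\le C\varrho^{d(x,y)}\qquad\forall\,x,y\in\Gamma
\end{equation}
for all $r\in\Omega$ with $\dist(1/r,\EE)\ge\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:nn}
If $\mu$ is supported by $A\cup\{1\}$, in particular for simple random walk,
then in every genus $g\ge2$ the inequality \eqref{eq:decay} holds for all
$r\in\Omega$, with constants independent of $r$.
\end{theorem}

Letting $r\uparrow R$ in Theorem~\ref{thm:nn} recovers Lalley's decay theorem.
On compact subsets of $\Omega$, exponential decay follows from the argument of
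Combes and Thomas \cite{ct}, but the rate that it gives degenerates at the
slit. The content of the two theorems is their uniformity.

\begin{note}\label{note:sharp}
The set $\EE$ cannot be dispensed with. Let $q$ be uniform on
$\{a_1^{\pm1}\}$, let $\mu_0$ be uniform on $A$, and let
$\mu=\frac12\delta_1+\frac12q*\mu_0*\mu_0*q$, where $\mu_0*\mu_0$ may be
replaced by any symmetric distribution. To make the support generate $\Gamma$,
replace it by $\mu_0$; thus we take
\[
 \mu=\tfrac12\delta_1+\tfrac12\,q*\mu_0*q .
\]
The function $u$ equal to $i^n$ at $a_1^n$ and to $0$ elsewhere satisfies
$Pu=u/2$. If $u_N$ is its restriction to $|n|\le N$, then $v_N=(P-\frac12)u_N$
is bounded and lives within bounded distance of $a_1^{\pm N}$. Moreover
$u_N=(z-\frac12)U_zu_N-U_zv_N$. If \eqref{eq:decay} held uniformly as
$z\to\frac12$, we would get $1=|u_N(1)|\le C\varrho^N$ for all $N$.
\end{note}

\begin{note}\label{note:torsion}
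Theorem~\ref{thm:main} is false for the hyperbolic group
$\Gamma\times\zz Z/2$. Take the step distribution
$\frac12(\mu_0\times\text{uniform})+\frac12(q\times\delta_0)$. The argument of
Note~\ref{note:sharp}, applied to $u(a_1^n,j)=(-1)^jt^n$ with $|t|=1$, shows
that decay fails near every $z\ne0$ in $(-\frac12,\frac12)$. Yet $U_z(1,1)$ is
bounded near these points, as one sees by separating even and odd functions and
using Theorem~\ref{thm:nn}. So decay is not a consequence of hyperbolicity
together with regularity of the spectral measure.
\end{note}

\subsection{Ancona's inequalities}
For complex $z$ we use a form of Ancona's inequality in which a point is
replaced by its shadow. Write $(u\cdot y)_x$ for the Gromov product based at
$x$. For constants $\vartheta>0$ and $D$ fixed in section~\ref{ssec:barrier},
and for any kernel $V$, put
\[
 \omega_{x,y}(u)=e^{-\vartheta d(x,u)/2}\,\mathbf 1\{(u\cdot y)_x\le D\},
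 \qquad
 \GG_V(x,y)=\|\omega_{x,y}V\omega_{y,x}\|_{\ell^2\to\ell^2}.
\]
Here the weights act by multiplication. Clearly $|V(x,y)|\le\GG_V(x,y)$.

\begin{proposition}\label{prop:ancona}
There are constants $C_0,L$ such that for every $z$ outside the spectrum of
$P$, the kernel $V=U_z$ satisfies
\begin{equation}\label{eq:ancona}
 \GG_V(x,y)\le C_0\,\GG_V(x,m)\,\GG_V(m,y)
\end{equation}
whenever $m$ lies on a geodesic from $x$ to $y$, at distance at least $L$ from
both ends.
\end{proposition}

Unlike the pointwise inequalities of \cite{lalley}, which we do not claim for
complex $z$, this is elementary. It reduces Theorem~\ref{thm:main} to showing
that $U_z$ stays bounded in a suitable norm and that its limits vanish at
infinity. There is one obstruction to each. Boundedness can fail only at a
\emph{threshold}, where $Pu=Eu$ has solutions that carry no flux to infinity.
Section~\ref{sec:apriori} shows that thresholds are critical values of finitely
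many polynomials. Vanishing at infinity can fail only if there is a
\emph{guided wave}, a solution trapped along a closed geodesic
(section~\ref{sec:ancona}). Section~\ref{sec:guided} shows that a guided wave
imposes a spectral coincidence on every finite-dimensional representation of
$\Gamma$, and that this can happen for only finitely many $E$. The arguments of
sections~\ref{sec:apriori} and~\ref{sec:guided} use planarity, and we do not
know whether Theorem~\ref{thm:main} holds for all nonelementary torsion-free
hyperbolic groups.

\subsection{Boundary values and critical exponents}
At $r=R$ the Green's function has critical exponent $1/2$
\cite{lalley,gl}. Section~\ref{sec:boundary} proves the following counterpart
along the slit.

\begin{theorem}\label{thm:puiseux}
Let $E\in\zz R\setminus\EE$. There are an integer $k\ge1$ and functions
$t\mapsto V_t(x,y)$, holomorphic in a disk about $0$ that does not depend on
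$x,y$, such that
\[
 U_z(x,y)=V_{(z-E)^{1/k}}(x,y)
\]
for all $z$ near $E$ in the upper half plane. For nearest neighbor walks this
holds at every $E\in\zz R$.
\end{theorem}

Thus the boundary values $U_{E\pm i0}$ exist at every point outside $\EE$, and
they decay exponentially. We do not determine $k$, nor the behavior at the
points of $\EE$.

\subsection{Standing conventions}
The letter $C$ denotes constants whose values are unimportant. We write
$|x|=d(1,x)$, and $S_n$, $B_n$ for the sphere and ball of radius $n$ about
$1$. The support of $\mu$ lies in $B_\ell$. Translates of functions are
$(\gamma u)(x)=u(\gamma^{-1}x)$, and $\lambda$ is the corresponding
representation on $\ell^2(\Gamma)$. For a representation $\pi$ we put
$\pi(v)=\sum v(x)\pi(x)$, and often abbreviate $\pi(x)\xi$ to $x\xi$. A kernel
is \emph{invariant} if $V(x,y)$ depends only on $x^{-1}y$. A \emph{solution at
energy} $E\in\zz R$ is a function with $Pu=Eu$. We use freely that subgroups of
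infinite index in $\Gamma$ are free, and that stabilizers of points of
$\partial\Gamma$ are trivial or maximal cyclic, and malnormal.

\section{Green's function: preliminaries}

\subsection{A commutator identity}
The kernel $U_z$ is invariant and symmetric, and $\overline{U_z}=U_{\bar z}$.
If $f$ is a bounded function, acting by multiplication, then
$[P,f]=(P-z')f-f(P-z)+(z'-z)f$. Hence
\begin{equation}\label{eq:comm}
 U_{z'}[P,f]U_z=U_{z'}f-fU_z+(z'-z)U_{z'}fU_z .
\end{equation}

\subsection{Tempered functions}
Put $\|v\|_+=\|\lambda(|v|)\|$. This norm is submultiplicative for convolution
and invariant under translation and inversion. The Haagerup inequality for
hyperbolic groups \cite{harpe,jolissaint} states that for some $\kappa$,
\begin{equation}\label{eq:rd}
 \|v\|_+\le C(1+n)^\kappa\|v\|_2\qquad\text{if $v$ is supported in $B_n$.}
\end{equation}
Call a function $u$ \emph{tempered} if
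\[
 \|u\|_*:=\sup\Bigl\{\sum_x|u(x)v(x)|:\ v\text{ finitely supported},\
 \|v\|_+\le1\Bigr\}<\infty .
\]
Then $\|u\|_\infty\le\|u\|_*\le\|u\|_2$ and
$\|u\|_{\ell^2(B_n)}\le C(1+n)^\kappa\|u\|_*$. Closed balls of $\|\cdot\|_*$
are compact for pointwise convergence. For an invariant kernel set
$\|V\|_*=\|V(1,\cdot)\|_*$. Submultiplicativity gives
\begin{equation}\label{eq:bilinear}
 \sum_{x,y}|v(x)V(x,y)w(y)|\le\|V\|_*\|v\|_+\|w\|_+ .
\end{equation}

A unitary representation $\pi$ is \emph{tempered} if
$\|\pi(v)\|\le\|\lambda(v)\|$ for all finitely supported $v$. An orthogonal
representation is tempered if its complexification is. The coefficients
$x\mapsto\ip{x\xi,\alpha}$ of such representations are tempered functions. We
use the following standard facts \cite[Appendices E--G]{bhv}. Temperedness is
preserved by direct sums, by complex conjugation, and by tensoring with any
unitary representation. Representations induced from cyclic subgroups are
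tempered. Finally, since $\Gamma$ is nonamenable, for each finite generating
set $\{t_i\}$ there is a constant $C$ such that in every tempered
representation
\begin{equation}\label{eq:gap}
 \|\theta\|^2\le C\sum_i\|t_i\theta-\theta\|^2 .
\end{equation}

Call $v$ \emph{rapid} if $\|v\|_{\ell^2(S_n)}$ decays exponentially in $n$. By
\eqref{eq:rd}, $\sum_n\|v\mathbf 1_{S_n}\|_+$ is then finite. So $\pi(v)$ is
defined for tempered $\pi$, and $\sum uv$ converges absolutely, uniformly over
$\|u\|_*\le1$.

\begin{lemma}\label{lem:inverse}
If an invariant kernel $T$ is invertible on $\ell^2(\Gamma)$ and $T(1,\cdot)$
is rapid, then $T^{-1}(1,\cdot)$ is rapid.
\end{lemma}

\begin{proof}
This is the argument of \cite{ct}. Let $h(x)=\min(|x|,n)$. The kernel
$e^{sh}Te^{-sh}-T$ is dominated by $|T(x,y)|(e^{sd(x,y)}-1)$, whose operator
norm tends to $0$ as $s\downarrow0$, by \eqref{eq:rd}. Hence
$\|e^{sh}T^{-1}e^{-sh}\|\le2\|T^{-1}\|$ for some $s>0$ independent of $n$.
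Apply this operator to $\delta_1$ and let $n\to\infty$.
\end{proof}

\subsection{A dimension inequality}
The next lemma is proved by a trace argument in the spirit of Linnell
\cite{linnell}.

\begin{lemma}\label{lem:dim}
Let $t_1,\dots,t_m$ freely generate a subgroup $\zz F$ of $\Gamma$. If $K$ is a
finite-dimensional subspace of a tempered unitary representation $(\pi,\HH)$,
then
\[
 \sum_{i=1}^m\dim(K\cap t_i^{-1}K)\le\dim K .
\]
\end{lemma}

\begin{proof}
By Arveson's theorem \cite{paulsen}, the homomorphism
$\lambda(v)\mapsto\pi(v)$ extends to a unital completely positive map
$\Theta:B(\ell^2(\Gamma))\to B(\HH)$. Each $\lambda(x)$ is in its
multiplicative domain, so
$\Theta(\mathbf 1_{xY})=\pi(x)\Theta(\mathbf 1_Y)\pi(x)^{-1}$ for
$Y\subset\Gamma$. Choose representatives $x_j$ of the cosets $\zz Fx$. Let
$Y_i^\pm$ be the set of all $wx_j$ for which the reduced word $w\in\zz F$
begins with $t_i^{\pm1}$. These $2m$ sets are disjoint, and
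$\Gamma=Y_i^-\sqcup t_i^{-1}Y_i^+$. Let $p$ and $p_i$ be the orthogonal
projections onto $K$ and $K\cap t_i^{-1}K$. Both $p_i$ and
$p_i'=\pi(t_i)p_i\pi(t_i)^{-1}$ are at most $p$. Therefore
\[
 \Tr p_i=\Tr\bigl(p_i\Theta(\mathbf 1_{Y_i^-})\bigr)
 +\Tr\bigl(p_i'\Theta(\mathbf 1_{Y_i^+})\bigr)
 \le\Tr\bigl(p\,\Theta(\mathbf 1_{Y_i^-\cup Y_i^+})\bigr).
\]
Now sum over $i$.
\end{proof}

\subsection{Flux}
Let $\LL$ be the space of real functions $f$ such that $x\mapsto f(xs)-f(x)$ is
rapid for every $s\in A$, and hence for every $s\in\Gamma$. It is translation
invariant, and its members are bounded. For $f\in\LL$ and tempered $u,v$, the
function $[P,f]v$ is rapid, and we define the \emph{flux}
\[
 W_f(u,v)=\sum_xu(x)\,([P,f]v)(x)=\sum_{x,y}u(x)P(x,y)\bigl(f(y)-f(x)\bigr)v(y).
\]
This form is bilinear and antisymmetric, and
$W_{\gamma f}(\gamma u,\gamma v)=W_f(u,v)$. It is jointly continuous for
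pointwise convergence on $\|\cdot\|_*$-bounded sets.

\begin{definition}
An \emph{isotropic space at energy $E$} is a nonzero, translation invariant
vector space of tempered solutions at energy $E$ on which $W_f=0$ for all
$f\in\LL$. The energy $E$ is a \emph{threshold} if there is such a space that
is closed under complex conjugation.
\end{definition}

\section{A priori estimates for the Green's function}\label{sec:apriori}

\subsection{Bounds away from thresholds}

\begin{proposition}\label{prop:bound}
If $E\in\zz R$ is not a threshold, then $\|U_z\|_*$ is bounded for nonreal $z$
near $E$.
\end{proposition}

\begin{proof}
Write $M=\|U_z\|_*$; this is at most $1/|\operatorname{Im}z|$. Suppose that
$M\to\infty$ along a sequence $z\to E$. For each such $z$ choose a finitely
supported $v$ with $\|v\|_+\le1$ and $|U_zv(1)|\ge M/2$, and put $u_z=U_zv/M$.
By \eqref{eq:bilinear}, $\|u_z\|_*\le1$. Also $(z-P)u_z=v/M\to0$. So a
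subsequence of $u_z$ converges pointwise to a tempered solution $u$ with
$|u(1)|\ge1/2$.

Let $\gamma\in\Gamma$ and $f\in\LL$. By \eqref{eq:comm} with $z'=z$, and
\eqref{eq:bilinear},
\[
 |W_f(u_z,\gamma u_z)|=M^{-2}\Bigl|\sum v\cdot(U_zf-fU_z)\gamma v\Bigr|
 \le2\|f\|_\infty/M .
\]
For $W_f(\bar u_z,\gamma u_z)$ take $z'=\bar z$ instead. The additional term is
at most
\[
 2M^{-2}\|f\|_\infty|\operatorname{Im}z|\,\|U_zv\|_2^2
 =2M^{-2}\|f\|_\infty|\operatorname{Im}\ip{U_zv,v}|\le2\|f\|_\infty/M .
\]
In the limit, $W_f(u,\gamma u)=W_f(\bar u,\gamma u)=0$. So the translates of
$u$ and $\bar u$ span an isotropic space, and $E$ is a threshold.
\end{proof}

\subsection{From solutions to representations}

\begin{lemma}\label{lem:wave}
If there is an isotropic space $\NN$ at energy $E$, then there are a tempered
unitary representation $\pi$ and a unit vector $\xi$, with
$\pi(\mu)\xi=E\xi$, such that every $W_f$ vanishes on the coefficients
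$x\mapsto\ip{x\xi,\alpha}$. If $E$ is a threshold, the same holds for an
orthogonal representation on a real Hilbert space.
\end{lemma}

\begin{proof}
Let $I$ be the space of rapid $v$ such that $\sum uv=0$ for all $u\in\NN$. It
is translation invariant and contains $\mu-E\delta_1$. The closure of
$\lambda(I)$ is thus a left ideal in the reduced $C^*$-algebra of $\Gamma$.

This ideal is proper. Otherwise $\lambda(v)$ would be invertible for some
$v\in I$, and so would be the unitarily equivalent operator with kernel
$T(x,y)=v(x^{-1}y)$. Every $u\in\NN$ satisfies $Tu=0$. By
Lemma~\ref{lem:inverse} the double sum $T^{-1}Tu$ converges absolutely, so we
would have $u=0$.

A proper closed left ideal lies in the left kernel of some state. The GNS
construction gives a tempered $\pi$ and a unit vector $\xi$ with $\pi(v)\xi=0$
for all $v\in I$. So $\pi(\mu)\xi=E\xi$, and the coefficients of $\xi$ belong
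to the space $\NN'$ of tempered functions that annihilate $I$.

It remains to see that $W_f=0$ on $\NN'$. For $u\in\NN$ we have $[P,f]u\in I$,
because $\NN$ is isotropic. Hence $W_f(u',u)=0$ for all $u'\in\NN'$. By
antisymmetry $[P,f]u'\in I$, and therefore $W_f(u'',u')=0$ for all
$u''\in\NN'$.

If $\NN$ is closed under conjugation then so is $\NN'$. In that case we may
regard the Hilbert space as real, with inner product
$\operatorname{Re}\ip{\cdot,\cdot}$.
\end{proof}

\subsection{Currents and potentials}
The Cayley graph is the $1$-skeleton of a tiling of the hyperbolic plane by
$4g$-gons, and $\Gamma$ acts simply transitively on the faces. Let $\phi_0$ be
the face bounded by the path from $1$ that spells $\mathbf r$, and orient the
plane so that $\phi_0$ lies to its left. The elements
$t_1^{\pm1},\dots,t_{2g}^{\pm1}$ that carry $\phi_0$ to its neighbors generate
$\Gamma$.

For a function $\psi$ on faces and an oriented edge $e$, let $\partial\psi(e)$
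be the value to the left of $e$ minus the value to the right. For an
antisymmetric function $J$ on oriented edges, let $dJ(\phi)$ be its sum around
the face $\phi$. These two operators are adjoint. For a function $f$ on
vertices let $df(x,y)=f(y)-f(x)$, and write $\ip{J,df}$ for the sum of $J\,df$
over unoriented edges.

A \emph{current} with values in a tempered representation $\mathcal K$ is an
antisymmetric function $J$ on edges with $J(\gamma e)=\gamma J(e)$. Let $w$ be a
word representing $s\in\Gamma$, and let $\mathsf p_{x,w}(e)$ be the signed
number of times that the path from $x$ spelling $w$ traverses $e$. Each
$\theta\in\mathcal K$ defines a current
$[\theta,w]=\sum_x\mathsf p_{x,w}\,x\theta$, and for $f\in\LL$,
\begin{equation}\label{eq:pairing}
 \ip{[\theta,w],df}=\sum_x\bigl(f(xs)-f(x)\bigr)\,x\theta .
\end{equation}
A vector $\Psi\in\mathcal K$ defines a function on faces by
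$\Psi_{x\phi_0}=x\Psi$, and $\partial\Psi=[\Psi,\mathbf r]$. The next two
lemmas hold over both $\zz R$ and $\zz C$.

\begin{lemma}\label{lem:potential}
If a current satisfies $\ip{J,df}=0$ for all $f\in\LL$, then $J=\partial\Psi$
for some $\Psi\in\mathcal K$.
\end{lemma}

\begin{proof}
The operator $\Delta=d\partial$ is the Laplacian of the dual graph. It is
invertible on $\ell^2$ by \eqref{eq:gap}, and its inverse is rapid by
Lemma~\ref{lem:inverse}. So $\Psi=\Delta^{-1}dJ$ is a well defined equivariant
function on faces. Let $\mathbf 1_e$ be the antisymmetric indicator of an edge.
The rapid function $\mathbf 1_e-\partial\Delta^{-1}d\mathbf 1_e$ sums to zero
around each face, so it equals $df$ for some $f\in\LL$. Then
$0=\ip{J,df}=J(e)-\partial\Psi(e)$. The rearrangement is legitimate because all
sums converge absolutely when tested against a vector of $\mathcal K$.
\end{proof}

We regard elements of a Hilbert tensor product $\HH\otimes\HH'$ as
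Hilbert--Schmidt operators with values in $\HH$, so that they have a rank.

\begin{lemma}\label{lem:rank}
Let $(\pi,\HH)$ be tempered and $\Psi\in\HH\otimes\HH'$. If $\partial\Psi(e)$
has rank at most $k$ for every edge $e$, then $\Psi$ has rank at most $Ck$,
where $C$ depends only on $g$.
\end{lemma}

\begin{proof}
Let $T=\Psi\Psi^*$ and
$T_\varepsilon=T(T+\varepsilon)^{-1}=1-\varepsilon(T+\varepsilon)^{-1}$. Then
$T_\varepsilon$ is Hilbert--Schmidt and $0\le T_\varepsilon\le1$. The operator
$T-\pi(t_i)T\pi(t_i)^{-1}$ has rank at most $2k$. By the resolvent identity so
has $T_\varepsilon-\pi(t_i)T_\varepsilon\pi(t_i)^{-1}$, and its norm is at most
$1$. Now \eqref{eq:gap}, applied in $\pi\otimes\bar\pi$, gives
$\Tr T_\varepsilon^2\le Ck$. As $\varepsilon\downarrow0$ the left side
increases to the rank of $\Psi$.
\end{proof}

Fix a word $w_s$ of minimal length for each $s\in\Gamma$, and write
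$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. Let $\xi$ be as in
Lemma~\ref{lem:wave}, with coefficients $u_\alpha$, and consider the current
$J=\sum_s\mu(s)[\xi\wedge s\xi,w_s]$. By \eqref{eq:pairing}, the inner product
of $\ip{J,df}$ with $\alpha\otimes\beta$ is $2W_f(u_\alpha,u_\beta)=0$. The
last two lemmas therefore give
\begin{equation}\label{eq:exact}
 \sum_s\mu(s)[\xi\wedge s\xi,w_s]=[\Psi,\mathbf r],\qquad
 \Psi=\sum_{l=1}^k\alpha_l\wedge\beta_l ,
\end{equation}
with $k$ depending only on $\mu$.

\subsection{Finiteness of the set of thresholds}

\begin{proposition}\label{prop:thresholds}
There are only finitely many thresholds.
\end{proposition}

\begin{proof}
For $n\ge1$ define a polynomial on the manifold
$O(n)^{2g}\times\zz S^{n-1}\times(\zz R^n)^{2k}$ by
\[
 \Lambda_n(\sigma,\xi,\alpha,\beta)=\sum_s\mu(s)\ip{\xi,\sigma(w_s)\xi}
 -\sum_{l=1}^k\ip{\alpha_l,(\sigma(\mathbf r)-1)\beta_l}.
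\]
Here $\zz S^{n-1}$ is the unit sphere, and $\sigma$ is viewed as a
representation of the free group on the letters $a_i,b_i$. A polynomial on a
nonsingular real algebraic set has finitely many critical values
\cite[Corollary 2.8]{milnor}. So it suffices to show that each threshold $E$ is
a critical value of some $\Lambda_n$, with $n$ bounded in terms of $\mu$.

Take $\pi,\xi,\alpha_l,\beta_l$ as in \eqref{eq:exact}, in a real Hilbert
space. We truncate $\pi$ by Choi's method \cite{choi}. Let
$N=\max(\ell,4g)$, and let $K$ be the span of the translates of
$\xi,\alpha_l,\beta_l$ by $B_N$. Its dimension $n$ is at most $(2k+1)|B_N|$.
For each of the $2g$ letters $a$, extend the restriction of $\pi(a)$ to
$K\cap a^{-1}K$ to an orthogonal map $\sigma(a)$ of $K$. Then $\sigma(w)$
agrees with $\pi(w)$ on $\xi,\alpha_l,\beta_l$ for all words $w$ of length at
most $N$.

At this point $\Lambda_n=E$. The gradient in $\xi$ is $2E\xi$, which is normal
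to the sphere. The gradients in $\alpha_l$ and $\beta_l$ vanish, because
$\sigma(\mathbf r)$ fixes these vectors. Finally, replace $\sigma(a)$ by
$e^{tZ_a}\sigma(a)$ with $Z_a$ antisymmetric. Each traversal of an edge
$(h,ha)$ by the path spelling $w$ contributes
$\pm\sigma(h)Z_a\sigma(h)^{-1}\sigma(w)$ to the derivative of $\sigma(w)$,
where $h$ is the corresponding prefix and the sign is that of the traversal.
So for $\alpha,\beta$ among our vectors and $w$ of length at most $N$,
\[
 \frac d{dt}\ip{\alpha,\sigma(w)\beta}\Big|_{t=0}
 =\frac12\sum_a\bigl\langle Z_a,\,[\alpha\wedge\pi(w)\beta,w](1,a)
 \bigr\rangle_{\rm HS}.
\]
By \eqref{eq:exact} these terms cancel in the derivative of $\Lambda_n$.
\end{proof}

\subsection{Nearest neighbor walks}

\begin{proposition}\label{prop:nn}
If $\mu$ is supported by $A\cup\{1\}$, there is no isotropic space at any
energy.
\end{proposition}

\begin{proof}
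Suppose there is one, and take $\xi$ and $\Psi$ as in \eqref{eq:exact}, over
$\zz C$. Then $\partial\Psi(1,a)=2\mu(a)\,\xi\wedge a\xi$ for $a\in A$, so each
$\Psi-t_i\Psi$ has rank at most $2$. Let $K$ be the range of $\Psi$. Its
dimension $n$ is even, since $\Psi$ is antisymmetric.

The tensor $\Psi-t_i\Psi$ is the image of the nondegenerate tensor
$\Psi\oplus(-t_i\Psi)$ on $K\oplus t_iK$ under the addition map, whose kernel
has dimension $j_i=\dim(K\cap t_iK)$. Its rank is therefore at least $2n-2j_i$,
and so $j_i\ge n-1$. The $2g\ge4$ elements $t_i$ project to a basis of the
abelianization $\zz Z^{2g}$. Hence $t_1,t_2,t_3$ generate a subgroup of infinite
index, which is free of rank $3$. Lemma~\ref{lem:dim} gives $3(n-1)\le n$. As
$n$ is even, $n=0$.

Thus $\xi\wedge a\xi=0$ whenever $\mu(a)>0$, and the line $\zz C\xi$ is
$\Gamma$-invariant. This contradicts Lemma~\ref{lem:dim}.
\end{proof}

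\section{The Ancona inequalities}\label{sec:ancona}

\subsection{Barriers}\label{ssec:barrier}
Choose an integer $\delta\ge1$ such that
$(u\cdot w)_m\ge\min\{(u\cdot v)_m,(v\cdot w)_m\}-\delta$ for all
$u,v,w,m\in\Gamma$. Set $\vartheta=(\log2)/\delta$, $D=2\delta+1+\ell$ and
$L=2D$. The barriers of \cite{lalley,gouezel} are replaced here by cutoff
functions.

\begin{lemma}\label{lem:barrier}
Let $x,m,y$ be as in Proposition~\ref{prop:ancona}. There is a function
$f:\Gamma\to[0,1]$, equal to $0$ on the support of $\omega_{x,y}$ and to $1$ on
the support of $\omega_{y,x}$, such that
\[
 |[P,f](u,v)|\le C_0\,\omega_{m,x}(u)P(u,v)\,\omega_{m,y}(v),
\]
where $C_0$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Let $q(u,v)=e^{-\vartheta(u\cdot v)_m}$ for $u\ne v$, and $q(u,u)=0$. Then
$q(u,w)\le2\max\{q(u,v),q(v,w)\}$, so by Frink's lemma \cite{frink} there is a
metric $\rho$ with $q/4\le\rho\le q$. Let
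\[
 X=\{u:(u\cdot x)_m\ge2\delta+1\},\qquad Y=\{v:(v\cdot y)_m\ge2\delta+1\}.
\]
Since $(x\cdot y)_m=0$, any $u\in X$ and $v\in Y$ satisfy
$(u\cdot v)_m\le2\delta$. Hence $u\ne v$ and $\rho(u,v)\ge1/16$. Put
$f=\min\{1,16\rho(\cdot,X)\}$, so that $f=0$ on $X$ and $f=1$ on $Y$.

If $(u\cdot y)_x\le D$, then $(u\cdot m)_x\le D$, and so
$(u\cdot x)_m\ge L-D$ and $u\in X$. Likewise the support of $\omega_{y,x}$ lies
in $Y$. If $[P,f](u,v)\ne0$, then $d(u,v)\le\ell$ and neither $X$ nor $Y$
contains both points. So $(u\cdot x)_m\le D$ and $(v\cdot y)_m\le D$. Finally,
\[
 |f(u)-f(v)|\le16q(u,v)\le C_0e^{-\vartheta(d(m,u)+d(m,v))/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ancona}]
By Lemma~\ref{lem:barrier}, $[P,f]=\omega_{m,x}T\omega_{m,y}$ with
$\|T\|\le C_0$. By \eqref{eq:comm},
\[
 \omega_{x,y}U_z\omega_{y,x}=\omega_{x,y}(U_zf-fU_z)\omega_{y,x}
 =(\omega_{x,y}U_z\omega_{m,x})\,T\,(\omega_{m,y}U_z\omega_{y,x}).
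\]
It remains to note that $\omega_{x,y}\le\omega_{x,m}$ and
$\omega_{y,x}\le\omega_{y,m}$.
\end{proof}

\subsection{A criterion for exponential decay}
Let $V$ be an invariant kernel. By \eqref{eq:rd} and \eqref{eq:bilinear}, its
block between $xS_i$ and $yS_j$ has norm at most
$C(1+i)^\kappa(1+j)^\kappa\|V\|_*$. Summing against the exponential weights, we
get $\GG_V\le C\|V\|_*$, and for each $k$,
\begin{equation}\label{eq:tail}
 \GG_V(x,y)\le C_k\max_{u\in xB_k,\ v\in yB_k}|V(u,v)|+\varepsilon_k\|V\|_* ,
\end{equation}
where $\varepsilon_k\to0$. In particular $\GG_V(x,y)$ is continuous in $V$ for
pointwise convergence on $\|\cdot\|_*$-bounded sets, and \eqref{eq:ancona}
passes to such limits.

\begin{lemma}\label{lem:criterion}
Let $\mathcal U$ be a $\|\cdot\|_*$-bounded, pointwise closed set of invariant
kernels satisfying \eqref{eq:ancona}. If $V(1,x)\to0$ as $|x|\to\infty$ for
each $V\in\mathcal U$, then there are $C<\infty$ and $\varrho<1$ such that
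$\GG_V(x,y)\le C\varrho^{d(x,y)}$ for all $V\in\mathcal U$.
\end{lemma}

\begin{proof}
Given $V\in\mathcal U$, by \eqref{eq:tail} there is $n\ge L$ such that
$C_0\GG_V(x,y)<1/2$ whenever $n\le d(x,y)\le2n$. Up to translation these are
finitely many inequalities, so they hold for all $V'$ in a neighborhood of $V$
in $\mathcal U$. A geodesic of length $N\ge n$ can be cut into
$\lfloor N/n\rfloor$ pieces with lengths in $[n,2n]$. By \eqref{eq:ancona},
$C_0\GG_{V'}\le2^{-\lfloor N/n\rfloor}$ at its endpoints. Finitely many such
neighborhoods cover the compact set $\mathcal U$.
\end{proof}

\subsection{Failure of decay}
A tempered function can fail to vanish at infinity only along cosets of cyclic
subgroups. This will follow from the next lemma, in which
$\bar\Gamma=\Gamma\cup\partial\Gamma$ and $\ell^2(\bar\Gamma)$ refers to
counting measure.

\begin{lemma}\label{lem:atoms}
If $u$ is tempered, there are nonnegative $\alpha,\beta\in\ell^2(\bar\Gamma)$
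such that
\[
 |u(x)|\le\sum_{\zeta\in\bar\Gamma}\alpha(x\zeta)\beta(\zeta)+o(1)
 \qquad\text{as }|x|\to\infty .
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_*\le1$. The Hellinger affinity of two finite measures on
$\bar\Gamma$ is
\[
 \Aff(m,m')=\int\sqrt{dm\,dm'}
 =\inf_h\frac12\Bigl(\int h\,dm+\int h^{-1}dm'\Bigr),
\]
where $h$ ranges over positive continuous functions. It is concave and upper
semicontinuous. Let $\mathcal C$ be the set of nonnegative functions on
$\Gamma$ that are dominated by $x\mapsto\Aff(m,xm')$ for some probability
measures $m,m'$. This set is convex and pointwise compact.

If $|u|\notin\mathcal C$, some finitely supported $v$ satisfies
$\sum v|u|>\sup_{\varphi\in\mathcal C}\sum v\varphi$. We may replace $v$ by its
positive part. Taking for $m,m'$ the squares of nonnegative unit vectors in
$\ell^2(\Gamma)$ shows that the supremum is at least $\|v\|_+$, a
contradiction. Hence $|u(x)|\le\Aff(m,xm')$ for some $m,m'$.

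This affinity is the sum of the affinities of the atomic parts and of the
nonatomic parts $m_0,m_0'$. The first is the sum in the statement, with
$\alpha,\beta$ the square roots of the point masses. For the second, recall
that every sequence $x_j\to\infty$ has a subsequence and points $\zeta^\pm$
such that, for any neighborhoods $O^\pm$ of them, eventually
$x_j(\bar\Gamma\setminus O^-)\subset O^+$. Then
$\Aff(m_0,x_jm_0')\le m_0(O^+)^{1/2}+m_0'(O^-)^{1/2}$, which is arbitrarily
small.
\end{proof}

\begin{definition}
A \emph{guided wave of type} $(E,c,t)$ is a nonzero solution $u$ at energy $E$
such that
\[
 u(cx)=t\,u(x)\quad\forall\,x\in\Gamma,\qquad
 \sum_{x\in\ip c\backslash\Gamma}|u(x)|^2<\infty .
\]
Here $c$ generates a maximal cyclic subgroup of $\Gamma$, and $|t|=1$.
\end{definition}

\begin{proposition}\label{prop:dichotomy}
Let $V$ be a pointwise limit of $U_{z_j}$, where $z_j\to E\in\zz R$ and
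$\|U_{z_j}\|_*$ is bounded. If $V(1,x)$ does not tend to $0$ as $|x|\to\infty$,
there is a guided wave at energy $E$.
\end{proposition}

\begin{proof}
Suppose that $|V(1,x_j)|\ge\varepsilon>0$ with $|x_j|\to\infty$. Apply
Lemma~\ref{lem:atoms} and approximate $\alpha,\beta$ by finitely supported
functions. We find $\zeta,\zeta'$ such that $x_j\zeta=\zeta'$ for infinitely
many $j$. The stabilizer of $\zeta'$ is then a maximal cyclic subgroup $\ip c$.
After passing to a subsequence and possibly inverting $c$, we have
$x_j=c^{n_j}h$ with $n_j\to+\infty$.

Fix a large $n$. For large $j$ a geodesic from $1$ to $x_j$ has a vertex $m$
whose distance from $c^n$ is bounded independently of $n$ and $j$. Since
$\GG_V$ is bounded, \eqref{eq:ancona} gives $\GG_V(1,m)\ge\varepsilon/C$. By
\eqref{eq:tail} there are $k$ and $\varepsilon'>0$ such that
\[
 \sum_{x,y\in B_k}|V(x,c^ny)|^2\ge\varepsilon'\qquad\text{for all large }n .
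\]

Use a Banach limit to define an inner product on bounded sequences, and pass to
the associated Hilbert space. For some $x\in B_k$ the vectors
$\mathbf u(y)=(V(x,c^ny))_{n\ge0}$ are not all zero. They satisfy
$P\mathbf u=E\mathbf u$, since $(E-P)V(x,\cdot)=\delta_x$. They also satisfy
$\mathbf u(cy)=S\mathbf u(y)$, where the shift $S$ is unitary on their closed
span.

Apply Lemma~\ref{lem:atoms} to $V(x,\cdot)$. The group $\ip c$ acts freely on
$\bar\Gamma$ away from its two fixed points $c^\pm$, so
\[
 \|\mathbf u(y)\|\le\limsup_n|V(x,c^ny)|
 \le\sum_\pm\alpha(c^\pm)\,\beta(y^{-1}c^\pm).
\]
The right side is square summable over $\ip c\backslash\Gamma$. By the spectral
theorem, $S$ is multiplication by $t$ on a countable sum of spaces $L^2(\nu_i)$
on the unit circle. Choose a summand in which $\mathbf u$ has a nonzero
component. For a set of $t$ of positive $\nu_i$-measure, evaluating that
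component at $t$ gives a guided wave of type $(E,c,t)$.
\end{proof}

\section{Guided waves}\label{sec:guided}

Let $u$ be a guided wave of type $(E,c,t)$. Let $\HH$ be the space of functions
$\alpha$ on $\Gamma$ with $\alpha(hc)=t^{-1}\alpha(h)$ and
$|\alpha|\in\ell^2(\Gamma/\ip c)$. Left translation on $\HH$ is an induced
representation $\pi$, so it is tempered. Define $\xi,\eta\in\HH$ by
\[
 \xi(h)=u(h^{-1});\qquad \eta(c^n)=t^{-n},\quad\eta=0\text{ off }\ip c .
\]
Then $\pi(\mu)\xi=E\xi$ and $c\eta=t\eta$. As $\gamma$ runs through
representatives of $\Gamma/\ip c$, the vectors $\gamma\eta$ form an orthonormal
basis, and $\ip{x\xi,\gamma\eta}=(\gamma u)(x)$. In particular $u$ is tempered.

\subsection{The flux of a guided wave}
For $f\in\LL$ the limits $f(c^\pm)=\lim_{n\to\pm\infty}f(c^nx)$ exist and do
not depend on $x$.

\begin{lemma}\label{lem:flux}
There is a constant $\nu$ such that for all $f\in\LL$ and $\gamma\notin\ip c$,
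\[
 W_f(u,\gamma u)=W_f(u,\gamma\bar u)=0,\qquad
 W_f(u,\bar u)=\nu\bigl(f(c^+)-f(c^-)\bigr).
\]
Consequently the translates of $u$ span an isotropic space, and if $\nu=0$ then
$E$ is a threshold.
\end{lemma}

\begin{proof}
Let $v$ be $\gamma u$ or $\gamma\bar u$, for any $\gamma$. Since $u$ and $v$
are solutions at the same energy, their flux against the finitely supported
function $f\mathbf 1_{B_n}$ is zero. A pair $x,y$ with $P(x,y)>0$ straddles the
boundary of $B_n$ for at most $\ell$ values of $n$. Averaging over $n$ gives
\[
 |W_f(u,v)|\le\limsup_{N\to\infty}\frac CN\sum_{x,y\in B_N}
 P(x,y)|u(x)v(y)|\bigl(|f(x)|+|f(y)|\bigr).
\]
The functions $|u|$ and $|v|$ are constant on the right cosets of $\ip c$ and
$\gamma\ip c\gamma^{-1}$ respectively, and square summable over these cosets.
Cyclic subgroups are undistorted, so each coset meets $B_N$ in at most
$C_\gamma N$ points. By the Cauchy--Schwarz inequality, discarding all but
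finitely many cosets changes the right side by an arbitrarily small amount.

If $\gamma\notin\ip c$, only finitely many pairs $x,y$ then remain, by
malnormality. If $\gamma=1$ and $f(c^+)=f(c^-)=0$, the remaining terms tend to
zero at infinity. In both cases $W_f(u,v)=0$. Constants have zero flux, so the
linear functional $f\mapsto W_f(u,\bar u)$ is a multiple of $f(c^+)-f(c^-)$.
The last assertions follow because $W_f(u,u)=0$.
\end{proof}

\subsection{Consequences of planarity}

\begin{lemma}\label{lem:planar}
Suppose that $E$ is not a threshold. Then
\begin{enumerate}
\item[(A)] $\eta$ is a finite linear combination of translates of $\xi$; and
\item[(B)] $c$ belongs to a finite set of conjugacy classes that depends only
on $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the currents
\[
 J=\sum_s\mu(s)[\xi\otimes\overline{s\xi},w_s],\qquad
 J'=[\eta\otimes\bar\eta,w_c],
\]
with values in the Hilbert--Schmidt operators on $\HH$. In the basis
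$\gamma\eta$, the matrix entries of $\ip{J,df}$ are
$W_f(\gamma u,\gamma'\bar u)$. The operator $\ip{J',df}$ is diagonal, with
entries $f(\gamma c^+)-f(\gamma c^-)$. By Lemmas~\ref{lem:flux},
\ref{lem:potential} and~\ref{lem:rank},
\[
 J=\nu J'+\partial\Psi ,
\]
where $\nu\ne0$ and $\Psi$ has finite rank.

The bi-infinite path through $1$ that spells $w_c$ repeatedly is a locally
finite cycle in the plane. So it equals $\partial\psi$ for an integer-valued
function $\psi$ on faces. The path stays within bounded distance of the axis of
$c$. Hence $\psi$ is constant on each of the two \emph{sides}, that is, the
components of the complement of a wide neighborhood of the axis, and its two
values differ by $1$. Summing over the edges crossed by a path of faces from
$\phi'$ to $\phi$, suitably oriented, we obtain
\begin{equation}\label{eq:cross}
 \sum_eJ(e)=\Psi_\phi-\Psi_{\phi'}+\nu\Pi_{\phi,\phi'},\qquad
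 \Pi_{\phi,\phi'}\gamma\eta
 =\bigl(\psi(\gamma^{-1}\phi)-\psi(\gamma^{-1}\phi')\bigr)\gamma\eta .
\end{equation}

(A) Let $M$ be the algebraic span of the translates of $\xi$, and let
$q:\HH\to\HH/M$ be the quotient map. Each $J(e)$ has range in $M$. So
\eqref{eq:cross} shows that $q(\Psi_\phi\eta)+\nu\psi(\phi)q(\eta)$ does not
depend on $\phi$. Thus $q(\Psi_\phi\eta)$ takes constant values $v_1,v_2$ on
the two sides, and $v_1-v_2=\pm\nu q(\eta)$.

Choose $h\notin\ip c$ and a face $\phi$ such that all the faces $h^n\phi$,
$n\in\zz Z$, lie in the first side. (Translate the orbit $\{a_1^n\phi_0\}$ deep
into that side.) By equivariance,
\[
 h^{-n}v_1=q(\Psi_\phi h^{-n}\eta).
\]
The vectors $h^{-n}\eta$ are orthonormal and $\Psi_\phi$ has finite rank.
Hence the orbit of $v_1$ under $\ip h$ spans a finite-dimensional space, and
tends to $0$ in that space as $n\to+\infty$ and as $n\to-\infty$. For an
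invertible matrix this forces $v_1=0$. Likewise $v_2=0$, and so $q(\eta)=0$.

(B) Let $h$ be a primitive element. Let $i(c,h)$ be the number of
$\ip h$-orbits of translates of the axis of $c$ that cross the axis of $h$.
Take $\phi'=h^n\phi$ in \eqref{eq:cross}. Each such orbit contributes $n-O(1)$
nonzero diagonal entries to $\Pi_{\phi,\phi'}$. The left side of
\eqref{eq:cross} has rank at most $C_hn$, where $C_h$ depends only on $h$ and
$\mu$, and the rank of $\Psi_\phi-\Psi_{\phi'}$ is bounded in $n$. Letting
$n\to\infty$ gives $i(c,h)\le C_h$.

Now fix finitely many closed geodesics that cut the surface into convex
polygons. The closed geodesic of $c$ crosses them a bounded number of times, so
its length is bounded. There are only finitely many such closed geodesics.
\end{proof}

\subsection{Finite-dimensional representations}
The next proposition transfers information from $\HH$ to representations that
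are not tempered, and need not be unitary.

\begin{proposition}\label{prop:transfer}
Suppose that there is a guided wave of type $(E,c,t)$, and that $E$ is not a
threshold. Let $(\sigma,V)$ be a finite-dimensional complex representation of
$\Gamma$. If $t^{-1}$ is an eigenvalue of $\sigma(c)$, then $E$ is an
eigenvalue of $\sigma(\mu)$.
\end{proposition}

The proof uses a homological form of Lemma~\ref{lem:dim}.

\begin{lemma}\label{lem:homology}
Let $\zz F\subset\Gamma$ be a finitely generated free subgroup, and let
$N\subset\HH$ be a finitely generated $\zz C\zz F$-submodule. Then
\[
 \dim H_1(\zz F,V\otimes N)\le\dim H_0(\zz F,V\otimes N).
\]
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be a basis of $\zz F$. The two homology groups are the
kernel and cokernel of the map $(w_i)\mapsto\sum(s_i-1)w_i$ from
$(V\otimes N)^m$ to $V\otimes N$. Let $K_j$ be the span of the translates of
the generators of $N$ by words of length at most $j$ in this basis. Consider
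the restricted map
\[
 \bigoplus_iV\otimes(K_j\cap s_i^{-1}K_j)\longrightarrow V\otimes K_j .
\]
By Lemma~\ref{lem:dim}, the dimension of its kernel is at most that of its
cokernel. As $j\to\infty$ the kernels increase to $H_1$. Each cokernel is
spanned by the image of $V\otimes K_0$. So the natural maps between successive
cokernels are surjective, hence eventually bijective, and their direct limit is
$H_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put $T=\mu-E\delta_1$, and suppose that $\sigma(T)$ is invertible. Choose a
surjective homomorphism $\chi:\Gamma\to\zz Z$ with $\chi(c)=0$, and
$\tau\in\Gamma$ with $\chi(\tau)=1$. By Lemma~\ref{lem:planar},
$\eta=\pi(y)\xi$ for some finitely supported $y$. Let $S$ consist of $c$ and
the supports of $T$ and $y$, and let $b=\max_S|\chi|$.

Given $n$, let $\zz F$ be generated by the elements
$\tau^is\tau^{-i-\chi(s)}$ with $s\in S$ and $|i|\le n$. It lies in
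$\ker\chi$, so it is free. Let $N$ be the $\zz C\zz F$-module generated by the
vectors $\tau^i\xi$ with $|i|\le n+b$.

\emph{An upper bound for $H_0$.} The space $H_0(\zz F,V\otimes N)$ is spanned
by the classes $[v]_i$ of $\tau^i(v\otimes\xi)$, where $v\in V$ and
$|i|\le n+b$. Since $\pi(T)\xi=0$, they satisfy
\[
 \sum_sT(s)\,[\sigma(s)^{-1}v]_{i+\chi(s)}=0\qquad\text{for }|i|\le n .
\]
The matrix Laurent polynomial $\sum_sT(s)\sigma(s)^{-1}X^{\chi(s)}$ equals
$\sigma(T)$ at $X=1$, because $T$ is symmetric. Its determinant is therefore
nonzero, and it acts injectively on $V[X^{\pm1}]$. So we have $(2n+1)\dim V$
independent relations, and
\[
 \dim H_0(\zz F,V\otimes N)\le2b\dim V .
\]

\emph{A lower bound for $H_1$.} For $|i|\le n$ the vector $\tau^i\eta$ belongs
to $N$. It generates a submodule $N_i$ that is induced from a character of the
subgroup $\tau^i\ip c\tau^{-i}$ of $\zz F$. The sum of the $N_i$ is direct,
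because the functions in $N_i$ are supported in $\chi^{-1}(i)$. By Shapiro's
lemma,
\[
 H_1(\zz F,V\otimes N_i)\cong\ker\bigl(t\sigma(c)-1\bigr)\ne0 .
\]
Free groups have no second homology, so inclusions of modules induce injections
on $H_1$. Therefore $\dim H_1(\zz F,V\otimes N)\ge2n+1$.

For large $n$ the two bounds contradict Lemma~\ref{lem:homology}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:nn}}

\begin{proposition}\label{prop:guided}
Guided waves exist at only finitely many energies.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:thresholds} and Lemma~\ref{lem:planar},
after translation there are guided waves of types $(E_j,c,t_j)$,
$j=1,2,\dots$, with the same $c$ and with distinct energies, none of them a
threshold.

Surface groups are residually free \cite{baumslag}. Applying this to a
nontrivial commutator $[c,x]$ gives a surjection of $\Gamma$ onto a free group
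of rank $m\ge2$ in which $c$ survives. Each point $\sigma$ of the irreducible
variety $\mathcal X=SL_2(\zz C)^m$ then defines a representation of $\Gamma$.
Put $\theta(\sigma)=\Tr\sigma(c)$ and $\theta_j=t_j+t_j^{-1}$. By
Proposition~\ref{prop:transfer},
\begin{equation}\label{eq:coincidence}
 \theta(\sigma)=\theta_j\quad\Longrightarrow\quad
 \det\bigl(\sigma(\mu)-E_j\bigr)=0 .
\end{equation}

Since $SL_2(\zz C)$ is generated by elementary matrices, there is a polynomial
map $s\mapsto\sigma_s$ from $\zz C$ to $\mathcal X$ that passes through the
trivial representation and through a Schottky representation of the free group.
The polynomial $\theta(\sigma_s)$ is nonconstant, hence surjective and
finite-to-one. By \eqref{eq:coincidence}, each value $\theta_j$ occurs for only
finitely many $j$, and all the points $(\theta_j,E_j)$ lie on an algebraic
curve. Passing to a subsequence, we may assume that the $\theta_j$ are distinct
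and that $Q(\theta_j,E_j)=0$ for an irreducible polynomial $Q$. Then $Q$ is not
divisible by $\theta-2$, so $Q(2,\cdot)$ is not identically zero.

By \eqref{eq:coincidence}, the regular function
$\det Q(\theta(\sigma),\sigma(\mu))$ vanishes on each of the disjoint nonempty
hypersurfaces $\{\theta=\theta_j\}$. Hence it vanishes on all of $\mathcal X$.
Choose a nonzero homomorphism $\chi:\Gamma\to\zz Z$ that factors through the
free group and kills $c$, and take
$\sigma=\operatorname{diag}(e^{s\chi},e^{-s\chi})$. As $\mu$ is symmetric,
$\sigma(\mu)$ is a scalar, and we find that
\[
 Q\Bigl(2,\ \sum_x\mu(x)\cosh s\chi(x)\Bigr)=0\qquad\forall\,s\in\zz R .
\]
The sum is a nonconstant function of $s$, because the support of $\mu$
generates $\Gamma$. This is a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:nn}]
Let $\EE$ consist of the thresholds and the energies of guided waves. It is
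finite by Propositions~\ref{prop:thresholds} and~\ref{prop:guided}. Its
elements are eigenvalues of $\mu$ in tempered representations, so they lie in
$[-1/R,1/R]$. For nearest neighbor walks it is empty, by
Proposition~\ref{prop:nn} and Lemma~\ref{lem:flux}.

Let $\mathcal U$ be the pointwise closure of the set of kernels $U_z$ with
$z\notin\zz R$, $|z|\le2$ and $\dist(z,\EE)\ge\varepsilon$. By
Proposition~\ref{prop:bound} and compactness, $\mathcal U$ is
$\|\cdot\|_*$-bounded, and its members satisfy \eqref{eq:ancona}. Each member
is either some $U_z$, whose rows are in $\ell^2$, or a limit at a real energy
outside $\EE$. By Proposition~\ref{prop:dichotomy} it vanishes at infinity in
the second case too. Lemma~\ref{lem:criterion} now gives \eqref{eq:decay} for
these values of $z=1/r$. Real values of $r\in\Omega$ follow by continuity. For
$|r|\le1/2$ the bound is immediate from the power series.
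\end{proof}

\section{Boundary values of the Green's function}\label{sec:boundary}

\subsection{A quadratic equation}
For $\alpha\in\zz R$ let $\BB_\alpha$ be the Banach space with norm
$\sup_ne^{-\alpha n}\|v\|_{\ell^2(S_n)}$. The inclusion
$\BB_\alpha\subset\BB_\beta$ is compact for $\alpha<\beta$. For each $y$ with
$|y|\ge2L$, choose $m=m(y)$ on a geodesic from $1$ to $y$ with
$|m|=\lfloor|y|/2\rfloor$. Let $f_y$ be the function that
Lemma~\ref{lem:barrier} attaches to $1,m,y$. Define
\[
 \mathcal Q(v,w)(y)=\sum_{x,x'}v(x)\,[P,f_y](x,x')\,w(x'^{-1}y),
\]
and set $\mathcal Q(v,w)(y)=0$ for $|y|<2L$. Let $\Pi$ be multiplication by the
indicator of $\{|y|<2L\}$. By \eqref{eq:comm}, the function $u_z=U_z(1,\cdot)$
solves the system
\begin{equation}\label{eq:system}
 v=\Pi v+\mathcal Q(v,v),\qquad (z-P)v=\delta_1 .
\end{equation}

\begin{lemma}\label{lem:Q}
If $\alpha+\beta<\vartheta$, then $\mathcal Q$ is bounded from
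$\BB_\alpha\times\BB_\beta$ to $\BB_{(\alpha+\beta)/2}$.
\end{lemma}

\begin{proof}
Let $v,w$ have norm $1$, let $|y|=n$, and consider the terms with $d(m,x)=k$.
They have $(x\cdot1)_m\le D$ and $(x'\cdot y)_m\le D$. So both $|x|$ and
$|x'^{-1}y|$ equal $n/2+k+O(1)$. By the Cauchy--Schwarz inequality these terms
contribute at most $Ce^{-\vartheta k}p_k(m)p_k'(m^{-1}y)$, where
\[
 p_k(m)^2=\sum_{\substack{d(m,x)=k\\(x\cdot1)_m\le D}}|v(x)|^2,\qquad
 p_k'(h)^2=\sum_{\substack{||x|-k|\le\ell\\(x\cdot h)_1\le D}}|w(x^{-1}h)|^2 .
\]
A given $x$ occurs in $p_k(m)$ for a bounded number of
$m\in S_{\lfloor n/2\rfloor}$, since $m$ must lie near a geodesic from $1$ to
$x$. Hence the $\ell^2$ norm of $p_k$ on this sphere is at most
$Ce^{\alpha(n/2+k)}$. Similarly, that of $p_k'$ on $S_{\lceil n/2\rceil}$ is at
most $Ce^{\beta(n/2+k)}$. The map $y\mapsto(m,m^{-1}y)$ is injective, so
\[
 \|\mathcal Q(v,w)\|_{\ell^2(S_n)}
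 \le C\sum_{k\ge0}e^{-\vartheta k}e^{(\alpha+\beta)(n/2+k)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:puiseux}}
Let $\alpha=\vartheta/4$. By Proposition~\ref{prop:bound}, $u_z$ is bounded in
$\BB_{\alpha/2}$ for $z$ near $E$. So along some sequence $z_j\to E$ in the
upper half plane it converges in $\BB_\alpha$, to a limit
$u\in\BB_{\alpha/2}$. By Lemma~\ref{lem:Q}, the operator
$w\mapsto\Pi w+\mathcal Q(u,w)+\mathcal Q(w,u)$ maps $\BB_\alpha$ boundedly
into $\BB_{3\alpha/4}$, so it is compact on $\BB_\alpha$. The first equation of
\eqref{eq:system} therefore has Fredholm derivative at $u$. By the implicit
function theorem, the solutions $(z,v)$ of \eqref{eq:system} near $(E,u)$ form
an analytic subset $\mathcal Z$ of a finite-dimensional complex submanifold of
$\zz C\times\BB_\alpha$.

For nonreal $z$, a point $(z,u_z)\in\mathcal Z$ is isolated in the fiber of
$\mathcal Z$ over $z$. Otherwise a limit of normalized differences would give a
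nonzero $w\in\BB_\alpha$ with
\[
 w=\Pi w+\mathcal Q(u_z,w)+\mathcal Q(w,u_z),\qquad(z-P)w=0 .
\]
By Lemma~\ref{lem:inverse}, $u_z\in\BB_{-s}$ for some $s>0$. By
Lemma~\ref{lem:Q}, $w\in\BB_\beta$ with $\beta\le\alpha$ implies
$w\in\BB_{(\beta-s)/2}$. Iterating, we get $w\in\ell^2(\Gamma)$, and so $w=0$.

Near $(E,u)$ the set $\mathcal Z$ is a finite union of pure-dimensional
analytic sets, and those of dimension one are finite unions of Puiseux branches
\cite[\S\S5--6]{chirka}. By the last paragraph, the points $(z,u_z)$ lie on no
component of dimension two or more. So for large $j$, all the points $(z,u_z)$
with $z$ close to $z_j$ lie on finitely many branches $t\mapsto(E+t^k,v_t)$,
where $v_t$ is holomorphic with values in $\BB_\alpha$. For one of these
branches, and one determination of the root, $u_z=v_{(z-E)^{1/k}}$ for
uncountably many $z$. By the identity theorem the equality holds throughout an
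upper half disk centered at $E$. Set $V_t(x,y)=v_t(x^{-1}y)$. \qed

\end{document}
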